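# Why do high-entropy metallic glasses show a low excess entropy?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The calorimetric excess entropy $\Delta S_{cal}$ of metallic glasses with respect to their maternal crystals falls, on average, as the mixing entropy rises. This has been taken to mean that high-entropy glasses are the most ordered ones. We derive the trend and arrive at a different meaning. The quantity $\Delta S_{cal}$ is the sum of the true excess entropy $\Delta S$ and the entropy produced during the scan, and the second term is not small. For a solution model in which atomic misfit costs more in the crystal than in the melt, we prove that mixing lowers $\Delta S_{cal}$ but cannot lower $\Delta S$. For an ideal melt and elastic size misfit, the model is solved for any number of elements. The fall of $\Delta S_{cal}$ then exceeds neither the added mixing entropy nor $R/2$, and both limits are sharp. Published data are compatible with these limits. The behavior of $\Delta S$ is a prediction that remains to be tested.

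---

The compositional complexity of an alloy is usually measured by its ideal mixing entropy

$$\Delta S_{mix}=-R\sum_i c_i\ln c_i, \tag{1}$$

where $c_i$ are the atomic fractions and $R$ is the gas constant. Alloys with $\Delta S_{mix}\ge1.5R$ are called high-entropy alloys [1,2]. Some of them can be quenched into high-entropy metallic glasses (HEMGs) [3,4], which are known for their thermal stability and slow crystallization [5].

Afonin *et al.* [6] studied 30 bulk glasses and found that their calorimetric excess entropy decreases on average with $\Delta S_{mix}$. They argued that $\Delta S_{mix}$ is the same in glass and crystal, and concluded that HEMGs are the least disordered glasses and should relax least. Later experiments related $\Delta S_{mix}$ to the viscosity [7] and confirmed that HEMGs resist stress relaxation [8]. Most recently, the same calorimetric entropy was divided into vibrational and configurational contributions of defects [9].

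In all these works the trend is empirical. To our knowledge, its sign has not been derived, its size has not been bounded, and it has not been shown to hold for the entropy as a state function. This Letter addresses these three questions. Under assumptions stated below, we find that what falls with $\Delta S_{mix}$ is the entropy *produced by crystallization*. The true excess entropy stays constant or rises.

There are two routes to the excess entropy. The older one starts from the entropy of fusion and integrates the heat capacity down into the supercooled liquid [10]. The newer one integrates the heat flow through crystallization [11]. A recent comparison found coinciding enthalpies, whereas a corrected entropy curve was introduced for the melt [12]. That irreversibility biases calorimetric entropies is well known for the glass transition [13,14]. It is also known that a multiphase crystal has less mixing entropy than its melt [15], that size dispersity splits a crystal into several phases [16], and that adding elements tends to frustrate crystallization [17]. We build on these ideas.

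The quantity used in Refs. [6–9] is

$$\Delta S_{cal}(T)=\frac1{\dot T}\int_T^{T_{cr}}\frac{\Delta W(T')}{T'}\,dT', \tag{2}$$

where $\dot T$ is the heating rate, $T_{cr}$ is the temperature of complete crystallization and $\Delta W$ is the differential heat flow, positive when exothermic. Let $\Delta H$, $\Delta S$ and $\Delta G$ be the molar enthalpy, entropy and Gibbs energy of the sample minus those of the maternal crystal. At constant pressure, $\Delta W=-\dot T\,d\Delta H/dT$. The reference crystal is heated reversibly, so $d\Delta S=d\Delta H/T+d_iS$, where $d_iS\ge0$ is produced in the sample. Integrating up to $T_{cr}$, where $\Delta S=0$, gives

$$\Delta S_{cal}(T)=\Delta S(T)+S_{irr}(T), \tag{3}$$

with $S_{irr}\ge0$ the entropy produced between $T$ and $T_{cr}$.

The last term is large. At the crystallization onset $T_x$, Eq. (2) reads $\Delta S_{cal}=\Delta H(T_x)/T^*$. Here $T^*$ is the heat-weighted harmonic mean temperature of the exotherm, so $T_x\le T^*\le T_{cr}$. The proportionality of $\Delta H$ and $\Delta S_{cal}$ at this point [6] is therefore built into the definition. Suppose that the crystal is at least as stable as the melt at its solidus $T_s$, and that their heat capacity difference $\Delta C_p$ is non-negative between $T_x$ and $T_s$. Then

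$$0\le\Delta G(T_s)=\Delta H(T_x)-T_s\Delta S(T_x)-\int_{T_x}^{T_s}\Delta C_p\Big(\frac{T_s}{T}-1\Big)dT .$$

The integral is non-negative, so $\Delta S(T_x)\le\Delta H(T_x)/T_s$ and

$$\frac{S_{irr}(T_x)}{\Delta S_{cal}(T_x)}\ge1-\frac{T_{cr}}{T_s}. \tag{4}$$

For representative values $T_{cr}=800$ K and $T_s=1100$ K, at least 27% of $\Delta S_{cal}$ is produced entropy. The two routes compared in Ref. [12] must thus give different entropies even when they give the same enthalpy.

To see how the two terms of Eq. (3) depend on composition, we first identify what varies in the data. Each glass of Ref. [6] is a ternary skeleton made of a large metal, a late transition metal, and Al, Be or P. Similar elements share each of these three groups. If group $\alpha$ has atomic fraction $a_\alpha$ and internal fractions $x_{\alpha i}$, Eq. (1) splits exactly as

$$\Delta S_{mix}=S_{sk}+\sigma,\qquad S_{sk}=-R\sum_\alpha a_\alpha\ln a_\alpha,\qquad \sigma=-R\sum_\alpha a_\alpha\sum_i x_{\alpha i}\ln x_{\alpha i}. \tag{5}$$

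Table I shows that $S_{sk}/R$ stays between 0.83 and 1.06, while $\sigma/R$ runs from 0 to 0.83. The HEMGs differ from the ternary glasses essentially by the substitution entropy $\sigma$.

**TABLE I.** Decomposition (5) for the glasses of Ref. [6], numbered as there. Parentheses mark the groups. The other ten glasses are ternary, with $\sigma=0$ and $0.83\le S_{sk}/R\le1.05$.

| No | Composition (at.%) | $S_{sk}/R$ | $\sigma/R$ | No | Composition (at.%) | $S_{sk}/R$ | $\sigma/R$ |
|---|---|---|---|---|---|---|---|
| 7 | Zr47(Cu45Fe1)Al7 | 0.90 | 0.05 | 21 | (Zr52.5Ti5)(Cu17.9Ni14.6)Al10 | 0.91 | 0.39 |
| 9 | (Zr46Ti2)Cu45Al7 | 0.90 | 0.08 | 22 | (Zr31.6Hf13.4)(Cu37.8Ag8.4)Al8.7 | 0.93 | 0.49 |
| 12 | Zr65(Cu15Ni10)Al10 | 0.86 | 0.17 | 23 | (Ti32.8Zr30.2)(Cu9Ni5.3)Be22.7 | 0.91 | 0.53 |
| 14 | Zr50(Cu34Ag8)Al8 | 0.91 | 0.20 | 24 | (Zr31Ti27)(Cu10Ni6)Be26 | 0.96 | 0.51 |
| 15 | Zr46(Cu36.8Ag9.2)Al8 | 0.92 | 0.23 | 25 | (Ti20Zr20Hf20)Cu20Be20 | 0.95 | 0.66 |
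| 16 | Zr48(Cu34Ag8Pd2)Al8 | 0.92 | 0.29 | 26 | (Ti20Zr20Hf20)Ni20Be20 | 0.95 | 0.66 |
| 17 | Pd43.2(Cu28Ni8.8)P20 | 1.05 | 0.20 | 27 | (Zr35Hf13)(Cu25Ni8Ag8)Al11 | 0.96 | 0.67 |
| 18 | (Zr57Nb5)(Cu15.4Ni12.6)Al10 | 0.88 | 0.37 | 28 | (Zr40Hf10Ti4Y1)(Cu25Ni7Co2Fe1)Al10 | 0.93 | 0.73 |
| 19 | Pt42.5(Cu27Ni9.5)P21 | 1.06 | 0.21 | 29 | (Zr35Hf17.5Ti5.5)(Cu10Ni12Co7.5)Al12.5 | 0.94 | 0.83 |
| 20 | Pd40(Cu30Ni10)P20 | 1.05 | 0.22 | 30 | (TiZrHf)(CuNi)Be, equiatomic | 1.01 | 0.78 |

We therefore consider substitution on a fixed skeleton. Different groups are assumed to contribute additively, so it suffices to treat one group of atomic fraction $a$, shared by $n$ elements with fractions $x=(x_1,\dots,x_n)$. An *end member* is the alloy in which one element fills the group. For any quantity $X$ we write $\delta X=X-\sum_ix_iX_i$, where $X_i$ refers to the $i$-th end member. All alloys are compared as if they crystallized in a narrow range at the same temperature $T$, so that at the onset $\Delta S_{cal}=\Delta H/T$ and $S_{irr}=\Delta G/T$.

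The maternal crystal may contain any number of phases or sublattices $\varphi$. They hold fractions $f_\varphi$ of the sites of the group, with occupancies $x^\varphi$ obeying $\sum_\varphi f_\varphi x^\varphi=x$. Let $h(x)$ and $s(x)$ be the enthalpy and entropy of mixing of the end members in the melt, per mole of these sites. We neglect interfaces and assume the following:

*i)* $h$ is convex and $s$ is concave, as in an ideal melt or an exothermic binary regular solution;

*ii)* a crystalline phase of occupancy $y$ has the mixing entropy $s(y)$;

*iii)* its mixing enthalpy is $h(y)+w(y)$, with a misfit energy $w\ge0$.

Assumption *ii)* is that of Ref. [6], applied to each phase rather than to the whole polycrystal. Assumption *iii)* says that a lattice accommodates unlike atoms less easily than a liquid does.

Subtracting the crystal from the melt gives $\delta\Delta H=-a(Q+D)$ and $\delta\Delta S=aJ$, where

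$$Q=\sum_\varphi f_\varphi h(x^\varphi)-h(x),\qquad D=\sum_\varphi f_\varphi w(x^\varphi),\qquad J=s(x)-\sum_\varphi f_\varphi s(x^\varphi). \tag{6}$$

Jensen's inequality and *i)* give $Q\ge0$ and $J\ge0$, and *iii)* gives $D\ge0$. Hence

$$\delta S_{irr}\;\le\;\delta\Delta S_{cal}=-\frac{a(Q+D)}{T}\;\le\;0\;\le\;\delta\Delta S=aJ. \tag{7}$$

This is the central result. It holds for any number of elements and phases, and the crystal need not be in equilibrium. The crystal has two ways to deal with added elements. It can dissolve them, which stores misfit energy and reduces the heat of crystallization. Or it can sort them into different phases, which loses mixing entropy and raises the true excess entropy. Neither way lowers $\Delta S$.

Three remarks extend Eq. (7). First, temperature-independent $h$, $s$ and $w$ do not affect the heat flow below $T_x$. The shift of $\Delta S_{cal}$ is then the same at room temperature, at the glass transition $T_g$ and at $T_x$. The three measured slopes indeed agree within about 6% [6].

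Second, at a fixed temperature in the supercooled liquid, $\Delta S_{cal}=\Delta S+\Delta G(T_x)/T_x$. The derivative of this expression with respect to $T_x$ is $-\Delta H(T_x)/T_x^2<0$. Delayed crystallization thus lowers $\Delta S_{cal}$ further and leaves $\Delta S$ unchanged.

Third, *ii)* neglects vibrational entropy. If thermal softening turns the misfit free energy into $w(1-T/\tau)$, then $\delta\Delta S=a(J-D/\tau)\ge(T/\tau)\,\delta\Delta S_{cal}$. A softening of about 3% per 100 K means $\tau\approx3000$ K. At 750 K, no more than a quarter of the calorimetric decrease could then be a true entropy decrease.

The size of the effect can be found exactly when the melt is ideal, the misfit is elastic and the crystal has equilibrated at $T$. In this case $h=0$, $s(y)=-R\sum_iy_i\ln y_i$ and $\sigma=as(x)$. Isotropic elasticity gives [18]

$$w(y)=\sum_iy_i\,[u_i-\bar u(y)]^2=\sum_{i<j}\Omega_{ij}\,y_iy_j, \tag{8}$$

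where $\bar u(y)=\sum_iy_iu_i$, $\Omega_{ij}=(u_i-u_j)^2$ and $u_i=(YV)^{1/2}\varepsilon_i$. Here $\varepsilon_i$ is the linear size misfit of element $i$, $Y$ is the biaxial modulus and $V$ is the molar volume. The mixing Gibbs energy of the crystal is $D+TJ-Ts(x)$, so equilibrium minimizes $D+TJ$. The minimum, which we denote by $F(x)$, is attained with at most $n$ phases, because it corresponds to the convex envelope of $w-Ts$.

This minimization is a classical problem of information theory. Let $\rho(D)$ be Shannon's rate-distortion function of the misfit distribution [19]. It is the least mutual information $I(i;v)$ between the element $i$ and a random number $v$, subject to $\langle(u_i-v)^2\rangle\le D$. We claim that

$$\delta\Delta S_{cal}=-\frac{aD}{T},\qquad \delta\Delta S=aR\,\rho(D),\qquad\text{where }D\text{ minimizes }D+RT\rho(D). \tag{9}$$

Indeed, a set of phases defines the joint distribution $f_\varphi x_i^\varphi$, for which $J=RI(i;\varphi)$. The choice $v=\bar u(x^\varphi)$ has mean square error $D$ and $I(i;v)\le I(i;\varphi)$, so $J\ge R\rho(D)$. Conversely, any $v$ defines phases through the distributions of $i$ conditional on $v$. They have $J=RI(i;v)$, and their $D$ is at most $\langle(u_i-v)^2\rangle$ because the mean minimizes the square deviation. The two minima therefore coincide, and $J=R\rho(D)$ at equilibrium.

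If the $u_i$ are distinct and $b$ is their smallest spacing, the solution obeys

$$-\min\Big(\sigma,\frac{aR}{2}\Big)\le\delta\Delta S_{cal}<0, \tag{10}$$

$$\max(0,\;\sigma-as_0)\le\delta\Delta S\le\sigma+\delta\Delta S_{cal},\qquad s_0=\frac R2\ln\Big[\pi e\Big(\frac{RT}{b^2}+\frac16\Big)\Big]. \tag{11}$$

Summed over the groups, Eq. (10) limits the fall of $\Delta S_{cal}$ to $R/2$, however many elements are mixed. Equation (11) shows that all mixing entropy beyond $as_0$ becomes part of the true excess entropy. The proof has four steps.

*(a)* Complete separation into end members has $D=0$ and $J=s(x)$. Therefore $D+TJ\le Ts(x)$ at equilibrium. This gives the upper limit in Eq. (11) and the limit $\sigma$ in Eq. (10).

*(b)* If $D$ were zero, every phase would be pure. Exchanging a small amount $\eta$ between two different pure phases costs an energy of order $\eta$ and gains an entropy of order $\eta\ln(1/\eta)$. This lowers the Gibbs energy, so $D>0$.

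*(c)* Split a phase of occupancy $y$ into equal halves with occupancies $y_i[1\pm\eta(u_i-\bar u)]$. Their mean misfits shift by $\pm\eta w$, so the misfit energy falls by $\eta^2w^2$. The entropy falls by $R\eta^2w/2+O(\eta^4)$. The Gibbs energy changes by

$$\eta^2w\Big(\frac{RT}{2}-w\Big)+O(\eta^4).$$

Every stable phase thus has $w\le RT/2$, and so $D\le RT/2$. The same splitting threshold appears in the theory of clustering [20], and Merhav noted the link between rate-distortion theory and equipartition [21].

*(d)* Within a phase, add to $u_i$ an independent variable uniform on an interval of length $b$. The resulting density consists of non-overlapping steps. Its differential entropy is $s(y)/R+\ln b$, and its variance is at most $RT/2+b^2/12$ by *(c)*. A Gaussian has the largest entropy at given variance [19], which yields $s(y)\le s_0$. Hence $J\ge s(x)-s_0$, and the proof is complete.

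Neither limit in Eq. (10) can be improved. To show this we need a criterion for a homogeneous crystal. At occupancy $y$, the function $w-Ts$ exceeds its tangent plane at $x$ by $RT\sum_iy_i\ln(y_i/x_i)-m^2$, where $m=\bar u(y)-\bar u(x)$. Jensen's inequality gives

$$\sum_iy_i\ln\frac{y_i}{x_i}\ge\lambda m-\ln M(\lambda),\qquad M(\lambda)=\sum_ix_ie^{\lambda[u_i-\bar u(x)]}.$$

Taking $\lambda=2m/RT$, we see that the excess over the tangent plane is positive for all $y\ne x$ whenever

$$\ln M(\lambda)<\lambda^2RT/4\quad\text{for all }\lambda\ne0. \tag{12}$$

The crystal is then homogeneous, with $D=w(x)$ and $J=0$.

For $n$ equiatomic elements with evenly spaced misfits, $w=b^2(n^2-1)/12$. The product formula for the hyperbolic sine gives, for $\lambda\neq0$,

$$M(\lambda)=\frac{\sinh(nb\lambda/2)}{n\sinh(b\lambda/2)}=\prod_{k\ge1,\;n\nmid k}\Big[1+\Big(\frac{nb\lambda}{2\pi k}\Big)^2\Big]<e^{\lambda^2w/2}.$$

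Condition (12) thus holds up to $w=RT/2$. The limit $aR/2$ is attained for every $n\ge2$.

The other limit is approached with two elements. Let $x\le1/2$ now denote the minority fraction, and let $\Omega>2RT$. The solubility limit $x_b<1/2$ obeys the regular-solution equation $\Omega(1-2x_b)=RT\ln[(1-x_b)/x_b]$. For $x<x_b$ we have $\delta\Delta S=0$ and

$$\frac{d\,\delta\Delta S_{cal}}{d\sigma}=-\frac{\Omega}{RT}\,\frac{1-2x}{\ln[(1-x)/x]}. \tag{13}$$

This slope steepens from 0 to exactly $-1$ at $x_b$. Beyond $x_b$, the quantity $\delta\Delta S_{cal}$ is constant and $\delta\Delta S$ rises with slope $+1$. At $x=x_b\to0$, both $D/RT$ and $s/R$ behave as $x_b\ln(1/x_b)$, so $\delta\Delta S_{cal}/\sigma\to-1$.

The trend of Ref. [6] is an average over alloys with different end members, and the model also gives such an average. Fix the fractions $x_i$ and assign elements to them at random, without repetition, from a given pool. The mean of the end-member term $\sum_ix_iX_i$ is then independent of $x$. Suppose first that all $\Omega_{ij}<2RT$. Hoeffding's lemma [22] states that $\ln M(\lambda)\le\lambda^2(u_{max}-u_{min})^2/8$, so Eq. (12) holds for every alloy. Averaging Eq. (8) gives

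$$\langle\Delta S_{cal}\rangle=\text{const}-\frac{a\bar\Omega}{2T}\Big(1-\sum_ix_i^2\Big),\qquad\langle\Delta S\rangle=\text{const}, \tag{14}$$

where $\bar\Omega$ is the mean of $\Omega_{ij}$ over the pairs in the pool. For equiatomic groups, $\sum_ix_i^2=e^{-\sigma/aR}$, and therefore

$$\frac{d\langle\Delta S_{cal}\rangle}{d\,\Delta S_{mix}}=-\frac{\bar\Omega}{2RT}\,e^{-\sigma/aR}. \tag{15}$$

This is the observed kind of average decrease, with a slope between $-1$ and 0. It occurs with no change at all in the mean true excess entropy.

For arbitrary misfits, monotonicity survives for the produced entropy, $\delta S_{irr}=-aF/T$. Describe the phases by the probabilities $P(\varphi|i)$. At fixed $P$, the mutual information is concave in $x$ [19]. So is $D$, since it is the minimum over numbers $v_\varphi$ of the linear function $\sum_{i,\varphi}x_iP(\varphi|i)(u_i-v_\varphi)^2$. Their combination $D+TJ$ remains concave after minimizing over $P$. The average $\langle F\rangle$ is thus concave and symmetric in $x$.

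Bringing two fractions closer together replaces $x$ by a convex combination of $x$ and its transposition. Such a step raises $\sigma$ and cannot lower $\langle F\rangle$. The mean produced entropy and the mean driving force $\langle\Delta G\rangle$ therefore never increase under these steps. Nor do they increase from $n$ to $n+1$ equiatomic elements, since the latter composition is the mean of the $n+1$ compositions that omit one element. This is an exact thermodynamic form of the confusion principle [17] within the model.

Tabulated data allow a check of magnitudes. For six glasses with $\Delta S_{mix}/R=0.86$, 1.15, 1.25, 1.63, 1.66 and 1.79, Ref. [8] reports $\Delta S_{cal}(T_x)=5.6$, 7.0, 6.3, 3.5, 3.4 and 4.8 J/(K mol). The dimensionless least-squares slope is $-0.34\pm0.18$ (one standard error). The mean for the three HEMGs lies $0.29R$ below that for the other three glasses. Both numbers are within the limits found above.

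The sum $\sum_\alpha a_\alpha(1-\sum_ix_{\alpha i}^2)$ differs by 0.34 between these two sets, so Eq. (14) would require $\bar\Omega\approx1.7RT$. With $YV\approx2$ MJ/mol and $T\approx750$ K, this corresponds to a size difference of about 7%. That is close to the difference between Ti and Zr, but well above those between Zr and Hf or Cu and Ni. Size misfit is therefore unlikely to be the only contribution. The term $Q$, shifts of $T_x$ and differences between end members can all contribute, and these six glasses are not a random sample. The comparison shows compatibility and is not a test.

The assumptions also set limits. Assumption *i)* fails for pairs that mix endothermically, such as Cu and Ag. Assumption *iii)* fails if an added element stabilizes a new compound or strongly prefers one sublattice. In the latter case $\Delta S_{cal}$ may rise, but $\delta\Delta S\ge0$ still holds because its proof does not involve $w$.

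Finally, $w$ is a property of the crystal alone. Changing it can move $\Delta S_{cal}$ by up to $R/2$ while the melt and the glass remain the same. A low $\Delta S_{cal}$ therefore does not by itself imply a more ordered glass or slower structural relaxation. The reduced stress relaxation of HEMGs [8] stands as an experimental fact, but it needs a separate explanation. Defect entropies obtained from Eq. (2) [9] likewise contain $S_{irr}$. What does follow from Eq. (7) is a smaller driving force for crystallization, in line with the slow crystallization of HEMGs [5].

In conclusion, the calorimetric excess entropy contains a produced part that is bounded from below by Eq. (4), independently of any solution model. Under assumptions *i)*–*iii)*, the decrease with the mixing entropy belongs entirely to this part, and the true excess entropy does not decrease. For an ideal melt and elastic misfit, Eq. (9) gives both entropies for any number of elements, Eq. (10) sharply limits the decrease, and Eq. (15) gives its average slope when the misfits are moderate. The answer to the question in the title is then that HEMGs show a low excess entropy because their maternal crystals accommodate mixing poorly.

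A direct test would be to measure both entropies along one substitution series, including its end members, and to reduce them to a common temperature. The entropy from Eq. (2) should sag below the straight line joining the end members. The entropy obtained from fusion and heat capacity data should not, apart from the small vibrational term estimated above.

## DATA AVAILABILITY

No measurements or simulations were performed. Table I and the fitted slope were calculated from the values published in Refs. [6] and [8].
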